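\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Negatively curved metrics on hyperplane complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a compact totally real totally geodesic surface in a complete finite volume complex hyperbolic surface $M$. Minemyer proved that $M\setminus S$ carries a complete finite volume metric of curvature at most $-1$, and another that is $A$-regular and negatively curved. We give a short proof of both statements. The second metric comes from one explicit formula and a cutoff, and the first is conformal to the second. The proof uses no complex hyperbolic geometry, and it applies to compact totally geodesic submanifolds of codimension two in variable negative curvature.
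\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete negatively curved manifold of finite volume, and let $S\subset M$ be a compact totally geodesic submanifold of codimension two. As usual, $S$ is embedded and has no boundary; it may be disconnected or nonorientable. One would like to turn the deleted set into a cusp of $M\setminus S$ while keeping the curvature negative. Fujiwara \cite{Fuj} and Belegradek \cite{BelR} did this for pairs modeled on $(\mathbb H^n,\mathbb H^{n-2})$, and Belegradek \cite{BelC} did it for $(\mathbb{CH}^n,\mathbb{CH}^{n-1})$. Minemyer \cite{Min} settled the remaining locally symmetric case, $(\mathbb{CH}^2,\mathbb H^2)$. A recent account of the problem is in the introduction of \cite{CLMM}.

Our aim is a short proof of Minemyer's theorem. A metric is \emph{$A$-regular} if, for each $k\ge0$, the covariant derivative $\nabla^kR$ of its curvature tensor has bounded norm.

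\begin{theorem}[{\cite[Theorem 1.1]{Min}}]\label{thm:main}
Let $S$ be a compact, totally real, totally geodesic surface in a complete complex hyperbolic manifold $M$ of complex dimension two and finite volume. Then $M\setminus S$ carries
\begin{enumerate}
\item a complete metric of finite volume and sectional curvature $K\le-1$;
\item a complete $A$-regular metric of finite volume and sectional curvature $K<0$.
\end{enumerate}
\end{theorem}

A complex hyperbolic metric has $\nabla R=0$ and, after scaling, $-1\le K\le-\frac14$. So Theorem \ref{thm:main} is a special case of the following statement, which is what we prove.

\begin{theorem}\label{thm:general}
Let $(M^n,g)$ be a complete Riemannian manifold with finite volume and $K<0$, and let $S\subset M$ be a compact totally geodesic submanifold of codimension two.
\begin{enumerate}
\item If the curvature of $g$ has a negative upper bound, then $M\setminus S$ carries a complete metric of finite volume with $K\le-1$.
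\item If $g$ is $A$-regular, then $M\setminus S$ carries a complete $A$-regular metric of finite volume with $K<0$.
\end{enumerate}
Outside any prescribed neighborhood of $S$, each metric can be taken to be a constant multiple of $g$.
\end{theorem}

This also covers the other two locally symmetric cases. We know of no earlier proof in variable curvature, although Belegradek and Hruska \cite{BH} showed by other means that $\pi_1(M\setminus S)$ is relatively hyperbolic whenever $M$ is negatively pinched.

Here is an outline. Let $r$ be the distance to $S$, let $g_S$ be the induced metric on $S$, and let $\eta$ be the connection form of the normal bundle (Section \ref{sec:coordinates}). We work with the metrics
\begin{equation}\label{eq:model}
\lambda_\psi=\frac{dr^2}{\psi(r)+L^2r^2}+r^2\eta^2+e^{r^2}g_S ,
\end{equation}
where $L$ is a large constant. One curvature inequality (Section \ref{sec:curvature}) shows that $\lambda_\psi$ is negatively curved for $0<r\le 1/L$ whenever $\psi$ is nondecreasing with values in $[0,1]$. For $\psi\equiv1$ the metric is smooth across $S$ and agrees there with $g$ to first order, so a cutoff inserts it into $M$. Letting $\psi$ vanish near $r=0$ then opens a cusp (Section \ref{sec:construction}). The result is $A$-regular (Section \ref{sec:regular}), and a conformal change bounds its curvature away from zero (Section \ref{sec:conformal}).

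For comparison, the proof in \cite{Min} computes the full curvature tensor for three warping functions and chooses these functions over seven regions, using interpolation results from \cite{BelC}. A further modification gives part (2). The most laborious region reconciles the two horizontal scales $\cosh(r/2)$ and $\cosh r$ of the complex hyperbolic metric. In our argument it matters only that both are $1+O(r^2)$.

\begin{remark}
Several ingredients are borrowed. Warping the circle and the base separately, so that the circle shrinks exponentially while the base keeps a definite size, comes from \cite{Fuj,BelR,BelC}. Lemma \ref{lem:curvature} is an inequality, for an arbitrary circle bundle, modeled on the formula in \cite[Section 9]{BelC}. Checking $A$-regularity inductively in a frame follows \cite[Section 11]{BelC}. Negatively curved metrics on vector bundles over negatively curved manifolds go back to Anderson \cite{And}. Lemma \ref{lem:glue} is an instance of Gromov's local flexibility principle, proved with the usual logarithmic cutoff; see B\"ar and Hanke \cite{BaH}. No result of these papers is assumed. We quote only textbook curvature identities, and state each where it is used.
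\end{remark}

\begin{remark}
We sign the $(4,0)$ curvature tensor so that $R(X,Y,X,Y)$ is the sectional curvature when $X,Y$ are orthonormal. Mixed components enter only through their absolute values.
\end{remark}

\section{The metric $g$ in cylindrical coordinates about $S$}\label{sec:coordinates}

Let $\nu$ be the normal bundle of $S$, let $r$ be the norm on its fibers, and let $F$ be its unit circle bundle. Thus $\nu\setminus S=(0,\infty)\times F$. For small $r_0>0$, the normal exponential map identifies $\{r<r_0\}$ with a neighborhood of $S$ in $M$. We take $r_0$ so small that this neighborhood lies in the one prescribed in Theorem \ref{thm:general}.

Let $\partial_\theta$ generate the rotations of the fibers of $F$. The normal connection has a connection form $\eta$ on $F$, with $\eta(\partial_\theta)=1$, and $d\eta$ is the pullback of a $2$-form $\Omega$ on $S$. Vectors in $\ker\eta$ are called horizontal. We omit pullbacks from the notation. If $\nu$ is nonorientable, then $\partial_\theta$, $\eta$ and $\Omega$ are defined only up to a common sign. This does no harm, since our metrics involve only $\eta^2$ and our computations are local.

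A tangent vector to $\nu$ is the velocity of a curve $z(\tau)$ of normal vectors. It is determined by the velocity $X\in TS$ of the foot point and the normal covariant derivative $W\in\nu$ of $z$. Giving it the squared length $|X|^2+|W|^2$ defines a smooth metric on $\nu$, which in cylindrical coordinates is
\[
g_\nu=dr^2+r^2\eta^2+g_S .
\]

\begin{lemma}\label{lem:jet}
Near $S$ we have $g-g_\nu=O(r^2)$, in the norm given by $g_\nu$.
\end{lemma}

\begin{proof}
Take $z(\tau)$ as above, with $|z(0)|=r$ and $|X|^2+|W|^2=1$ at $\tau=0$. The differential of the exponential map sends $z'(0)$ to $J(1)$, where $J(s)=\partial_\tau|_{\tau=0}\exp(sz(\tau))$ is a Jacobi field along a geodesic of speed $r$. We have $J(0)=X$, and $J'(0)=W$ because $S$ is totally geodesic. The Jacobi equation gives $|J''|=O(r^2)|J|$, uniformly since $S$ is compact. In a parallel frame, therefore, $J(1)=X+W+O(r^2)$. As $X\perp W$, it follows that $|J(1)|^2=1+O(r^2)$.
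\end{proof}

Since $S$ is compact and totally geodesic, we can fix $\kappa>0$ such that every sectional curvature of $g_S$ is at most $-\kappa$. (Any $\kappa$ will do if $\dim S\le1$.) We also fix $C\ge1$ such that, on $(S,g_S)$,
\begin{equation}\label{eq:C}
|\Omega(X,Y)|\le 2C\,|X\wedge Y|,\qquad |(\nabla_Z\Omega)(X,Y)|\le 2C\,|Z|\,|X\wedge Y| .
\end{equation}

\section{Sectional curvature of a warped metric}\label{sec:curvature}

Let $v>0$ and $h\ge1$ be smooth functions of $t$ in an interval $I$. On $I\times F$ consider
\[
\lambda=dt^2+\lambda^t,\qquad \lambda^t=v^2\eta^2+h^2g_S .
\]
Dots denote derivatives in $t$.

\begin{lemma}\label{lem:curvature}
For every tangent $2$-plane $\sigma$ there are $a_1,\dots,a_4\ge0$ with $\sum a_i^2=1$ such that
\begin{equation}\label{eq:K}
\begin{split}
K_\lambda(\sigma)\le{}&-\frac{\kappa}{h^2}\,a_1^2-\Big(\frac{\dot v\dot h}{vh}-C^2v^2\Big)a_2^2-\frac{\ddot v}{v}\,a_3^2-\frac{\ddot h}{h}\,a_4^2\\
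&+2Cv\,a_1a_2+6Cv\,\Big|\frac{\dot v}{v}-\frac{\dot h}{h}\Big|\,a_1a_3 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
All norms are taken in $\lambda$. On the level $(F,\lambda^t)$, the field $V=\partial_\theta/v$ is a unit Killing field with dual form $\alpha=v\eta$. Hence, for the connection $\nabla$ of the level,
\[
\omega:=\nabla\alpha=\tfrac12\,d\alpha=\tfrac v2\,\Omega .
\]
Write $\bar X=X-\alpha(X)V$ for the horizontal part of $X\in TF$.

The levels are hypersurfaces, so $\sigma$ has an orthonormal basis $X,\ Y+s\,\partial_t$ with $X,Y\in TF$. Then
\begin{equation}\label{eq:expand}
K_\lambda(\sigma)=R(X,Y,X,Y)+2s\,R(X,Y,X,\partial_t)+s^2R(X,\partial_t,X,\partial_t).
\end{equation}
Put $Z=\alpha(X)\bar Y-\alpha(Y)\bar X$, so that $X\wedge Y=\bar X\wedge\bar Y+V\wedge Z$, and set
\[
a_1=|\bar X\wedge\bar Y|,\qquad a_2=|Z|,\qquad a_3=|s\,\alpha(X)|,\qquad a_4=|s\bar X| .
\]
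We have $a_1^2+a_2^2=|Y|^2$ and $a_3^2+a_4^2=s^2$, so $\sum a_i^2=1$. The second fundamental form of the level is
\begin{equation}\label{eq:II}
\II=\tfrac12\,\partial_t\lambda^t=\frac{\dot h}{h}\,\lambda^t+\mu\,\alpha\otimes\alpha,\qquad \mu=\frac{\dot v}{v}-\frac{\dot h}{h}.
\end{equation}
The shape operator $B$ thus has eigenvalue $\dot v/v$ on $V$ and $\dot h/h$ on horizontal vectors. We take the three terms of \eqref{eq:expand} in turn.

\smallskip
\emph{The tangential term.} The projection $(F,\lambda^t)\to(S,h^2g_S)$ is a Riemannian submersion with geodesic fibers. Let $R^F$ and $R^S$ be the curvature tensors of its total space and base. O'Neill's formulas (\cite{ON}, \cite[9.28]{Bes}) read
\begin{align*}
R^F(\bar X,\bar Y,\bar X,\bar Y)&=R^S(\bar X,\bar Y,\bar X,\bar Y)-3\,\omega(\bar X,\bar Y)^2,\\
|R^F(\bar X,\bar Y,V,Z)|&=|(\nabla_Z\omega)(\bar X,\bar Y)|,\\
R^F(V,Z,V,Z)&=|\omega(Z,\cdot)|^2 ,
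\end{align*}
and on horizontal vectors $\nabla\omega$ may be computed in the base. By the choice of $\kappa$, by \eqref{eq:C}, and because $h\ge1$, these three quantities are at most $-\kappa h^{-2}a_1^2$, $Cv\,a_1a_2$ and $C^2v^2a_2^2$, respectively. The Gauss equation now gives
\begin{align*}
R(X,Y,X,Y)&=R^F(X,Y,X,Y)-\langle BX\wedge BY,X\wedge Y\rangle\\
&=R^F(X,Y,X,Y)-\frac{\dot h^2}{h^2}\,a_1^2-\frac{\dot v\dot h}{vh}\,a_2^2\\
&\le-\frac{\kappa}{h^2}\,a_1^2+2Cv\,a_1a_2-\Big(\frac{\dot v\dot h}{vh}-C^2v^2\Big)a_2^2 .
\end{align*}

\emph{The mixed term.} The coefficients in \eqref{eq:II} are constant on each level, and $\nabla\alpha=\omega$ is skew. So the Codazzi equation gives
\[
|R(X,Y,X,\partial_t)|=|(\nabla_X\II)(Y,X)-(\nabla_Y\II)(X,X)|=3\,|\mu\,\alpha(X)\,\omega(X,Y)| .
\]
Since $|\omega(X,Y)|\le Cv\,a_1$, the middle term of \eqref{eq:expand} is at most $6Cv|\mu|\,a_1a_3$.

\smallskip
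\emph{The radial term.} The splitting of $TF$ does not depend on $t$, so the Riccati equation gives
\[
s^2R(X,\partial_t,X,\partial_t)=-s^2\langle(\dot B+B^2)X,X\rangle=-\frac{\ddot v}{v}\,a_3^2-\frac{\ddot h}{h}\,a_4^2 .
\]
Adding the three terms proves \eqref{eq:K}.
\end{proof}

\section{Constructing a negatively curved cusp of finite volume}\label{sec:construction}

\subsection{The metrics $\lambda_\psi$}
We write $\lambda_1$ for the metric \eqref{eq:model} with $\psi\equiv1$.

\begin{proposition}\label{prop:model}
The following hold for all sufficiently large $L$.
\begin{enumerate}
\item For every smooth nondecreasing $\psi\colon[0,\infty)\to[0,1]$, the metric $\lambda_\psi$ has $K<0$ on $\{0<r\le1/L\}$.
\item The metric $\lambda_1$ extends smoothly across $S$, has $K<0$ on $\{r\le1/L\}$, and satisfies $\lambda_1-g=O(r^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $u=\sqrt{\psi+L^2r^2}$ and define $t$ by $dt=dr/u$. Then $\lambda_\psi$ is the metric of Section \ref{sec:curvature} with $v=r$ and $h=e^{r^2/2}$. From $\dot v=u$ and $\dot h/h=ru$ we get
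\begin{align*}
\frac{\dot v\dot h}{vh}&=\psi+L^2r^2, & \frac{\ddot v}{v}&=L^2+\frac{\psi'(r)}{2r}\ge L^2,\\
v\Big(\frac{\dot v}{v}-\frac{\dot h}{h}\Big)&=(1-r^2)u, & \frac{\ddot h}{h}&=u^2+r\ddot v+r^2u^2\ge u^2 .
\end{align*}
If $0<r\le1/L\le1$, then $h^2<3$ and $0<u\le\sqrt2<\frac32$. So \eqref{eq:K} yields
\begin{equation}\label{eq:Q}
K(\sigma)\le-Q(a_1,ra_2,a_3)-\psi\,a_2^2-u^2a_4^2,
\end{equation}
where
\[
Q(x,y,z)=\frac\kappa3\,x^2+(L^2-C^2)\,y^2+L^2z^2-2C\,xy-9C\,xz .
\]
The form $Q$ depends on neither $r$ nor $\psi$. Completing the squares in $y$ and $z$ shows that it is positive definite once $L>C$ and
\[
\frac{C^2}{L^2-C^2}+\frac{81C^2}{4L^2}<\frac\kappa3 .
\]
The $a_i$ do not all vanish, so (1) follows.

For (2), observe that $r^2$ and $r\,dr=\frac12d(r^2)$ are smooth on $\nu$. Hence
\[
\lambda_1-g_\nu=-\frac{L^2}{1+L^2r^2}\,(r\,dr)^2+(e^{r^2}-1)\,g_S
\]
is smooth and $O(r^2)$. By Lemma \ref{lem:jet}, $\lambda_1-g=O(r^2)$ as well. Choose $c\in(0,1]$ with $Q\ge c\,(x^2+y^2+z^2)$. When $\psi\equiv1$ we have $u\ge1$, so \eqref{eq:Q} gives $K\le-c$ for $0<r\le1/L$. By continuity this bound also holds at $r=0$.
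\end{proof}

Fix such an $L$, with $1/L<\min(1,r_0)$.

\subsection{Passing from $g$ to $\lambda_1$}

\begin{lemma}\label{lem:glue}
There is a smooth metric $\hat g$ on $M$ with $K<0$ that equals $\lambda_1$ near $S$ and equals $g$ outside $\{r<1/L\}$.
\end{lemma}

\begin{proof}
Let $\chi\colon\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $0<\e<1/L$ set
\[
\chi_\e=\chi(r^\e),\qquad q=\lambda_1-g,\qquad g_\e=g+\chi_\e q=(1-\chi_\e)\,g+\chi_\e\lambda_1 .
\]
This is a smooth metric on $M$. It equals $\lambda_1$ for $r\le4^{-1/\e}$ and $g$ for $r\ge2^{-1/\e}$. As $2^{-1/\e}<\e$, we need to check its curvature only on $\{r\le\e\}$.

Cover this set by finitely many precompact charts, independent of $\e$, that come from orthonormal trivializations of $\nu$. In each of them $r$ is the Euclidean norm of the two fiber coordinates. The tensor $q$ is smooth and vanishes to second order on $S$, so
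\[
q=O(r^2),\qquad \partial q=O(r),\qquad \partial\chi_\e=O(\e/r),\qquad \partial^2\chi_\e=O(\e/r^2),
\]
with constants independent of $\e$. Consequently, on $\{r\le\e\}$ the $1$-jets of $g$, $\lambda_1$ and $g_\e$ differ by $O(\e)$, and
\[
\partial^2g_\e=(1-\chi_\e)\,\partial^2g+\chi_\e\,\partial^2\lambda_1+O(\e).
\]
In coordinates, the $(4,0)$ curvature tensor of a metric is a constant coefficient linear expression in its second derivatives plus a smooth function of its $1$-jet. Therefore
\[
R_{g_\e}=(1-\chi_\e)\,R_g+\chi_\e\,R_{\lambda_1}+O(\e).
\]
On the compact set of $g$-orthonormal pairs $X,Y$ over $\{r\le1/L\}$, the functions $R_g(X,Y,X,Y)$ and $R_{\lambda_1}(X,Y,X,Y)$ have a common negative upper bound. So $\hat g=g_\e$ has $K<0$ when $\e$ is small.
\end{proof}

\subsection{Opening the cusp}
Choose $\delta>0$ such that $3\delta<1/L$ and $\hat g=\lambda_1$ on $\{r\le3\delta\}$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $[0,\delta]$ and $\psi=1$ on $[2\delta,\infty)$. Define a metric on $M\setminus S$ by
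\[
\gamma=\begin{cases}\lambda_\psi&\text{on }\{0<r\le3\delta\},\\ \hat g&\text{outside }\{r<2\delta\}.\end{cases}
\]
The two definitions agree on the overlap, so $\gamma$ is smooth. It has $K<0$ by Proposition \ref{prop:model} and Lemma \ref{lem:glue}.

Let $E=\{0<r\le\delta\}$. In the coordinate $t=L^{-1}\log r$, which is negative on $E$,
\begin{equation}\label{eq:end}
\gamma|_E=dt^2+r^2\eta^2+e^{r^2}g_S,\qquad r=e^{Lt}.
\end{equation}
The function $t$ is proper on $E$ and has unit gradient, and the volumes of its levels are $O(e^{Lt})$ as $t\to-\infty$. Away from $E$, the metric $\gamma$ differs from $g$ only on the compact set $\{\delta\le r\le1/L\}$. Hence $\gamma$ is complete and has finite volume.

\section{Proving that the metric of Section \ref{sec:construction} is $A$-regular}\label{sec:regular}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Since $g$ is $A$-regular, it is enough to bound each $\nabla^kR_\gamma$ on $E$. Let $U\subset S$ be an open set over which $\nu$ is oriented and $TS$ has an orthonormal frame $X_3,\dots,X_n$. Write $[X_i,X_j]=\sum_m c_{ij}^mX_m$, and let $\tilde X_i$ be the horizontal lift of $X_i$ to $F$. By \eqref{eq:end}, the fields
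\[
Y_1=Lr\,\partial_r,\qquad Y_2=r^{-1}\partial_\theta,\qquad Y_i=e^{-r^2/2}\tilde X_i\quad(i\ge3)
\]
form an orthonormal frame on the part of $E$ over $U$. For $i,j\ge3$ their brackets are
\begin{gather*}
[Y_1,Y_2]=-LY_2,\qquad [Y_1,Y_i]=-Lr^2Y_i,\qquad [Y_2,Y_i]=0,\\
[Y_i,Y_j]=e^{-r^2/2}\sum_m c_{ij}^mY_m-re^{-r^2}\,\Omega(X_i,X_j)\,Y_2 .
\end{gather*}

Let $\mathcal A$ be the ring of functions of $(r,x)\in[0,\delta]\times U$ that are smooth up to and including $r=0$. We view them as rotation invariant functions on the part of $E$ over $U$. All the bracket coefficients lie in $\mathcal A$. Every field of the frame maps $\mathcal A$ into itself, because the only singular one, $Y_2$, annihilates $\mathcal A$.

By the Koszul formula, the connection coefficients in this frame lie in $\mathcal A$. Hence so do the components of $R_\gamma$ and, by induction on $k$, those of $\nabla^kR_\gamma$. A function in $\mathcal A$ is bounded over each compact subset of $U$, and finitely many such compact sets cover $S$. Thus $\gamma$ is $A$-regular.
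\end{proof}

\section{Constructing a metric with sectional curvature at most $-1$}\label{sec:conformal}

For a smooth function $w>0$, the conformal change formula \cite[1.159]{Bes} can be written
\begin{equation}\label{eq:conformal}
K_{w^{-2}\gamma}(\sigma)=w^2K_\gamma(\sigma)+w\,\tr\big(\Hess w|_\sigma\big)-|dw|^2 ,
\end{equation}
where the right side is computed in $\gamma$. As in the upper half-space model of hyperbolic space, we let $w$ grow linearly with distance.

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
Choose a smooth function $f\ge0$ on $M\setminus S$ that equals $-t$ on $E$ and vanishes outside $\{r<2\delta\}$. For $\beta>0$ put
\[
w=1+\beta f,\qquad \gamma_\beta=w^{-2}\gamma .
\]
Since $w\ge1$, the volume of $\gamma_\beta$ is finite. On $E$ the function $\beta^{-1}\log w$ is proper and has unit $\gamma_\beta$-gradient, so $\gamma_\beta$ is complete.

On $E$, the $\gamma$-Hessian of $t$ has $\partial_t$ in its kernel. On the levels it is the form \eqref{eq:II}, whose eigenvalues are $L$ and $Lr^2$. Thus $\Hess w\le0$ and $|dw|=\beta$ on $E$, and \eqref{eq:conformal} gives
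\[
K_{\gamma_\beta}\le-\beta^2\quad\text{on }E .
\]
On the compact set $\{\delta\le r\le1/L\}$, the metrics $\gamma_\beta$ converge smoothly to $\gamma$ as $\beta\to0$. Fix $\beta$ so small that $\gamma_\beta$ has $K<0$ there. On the rest of $M\setminus S$ we have $\gamma_\beta=g$, whose curvature has a negative upper bound by hypothesis. Hence $K_{\gamma_\beta}\le-b$ everywhere for some $b>0$, and the metric $b\,\gamma_\beta$ has $K\le-1$.
\end{proof}

Both parts of Theorem \ref{thm:general}, and with them Theorem \ref{thm:main}, are now proved.

\end{document}
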